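\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\dual}{\mathbb I}
\newcommand{\Conn}{\mathcal{C}onn}
\newcommand{\fConn}{\mathcal{C}onn_{\mathrm{fr}}}
\newcommand{\conn}{\mathbf{Conn}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Isostokes deformations via residues]{Isostokes deformations and their
hamiltonians\\ via residues}
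\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Fedorov's two theorems on isostokes deformations of
non-resonant meromorphic connections, for any complete curve and any
semisimple group. The hamiltonian description is proved by writing down the
hamiltonian vector field: it reglues the bundle at the poles by the gradient
of the hamiltonian. Both directions of the algebraic description follow from
one identity for the variation of a Stokes solution.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Jimbo, Miwa, and Ueno~\cite{JMU} showed how to vary the irregular type of a
meromorphic connection while keeping its monodromy and Stokes data fixed.
Boalch~\cite{BoalchG} extended the local theory to principal bundles.
Fedorov~\cite{F} called these deformations \emph{isostokes} and proved two
theorems about them, on any complete curve and for any semisimple group. The
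first says that an infinitesimal deformation is isostokes exactly when it is
algebraically trivial away from the poles. The second says that, on a
symplectic extension of the moduli space, such deformations are generated by
functions of the formal germs of the connection at the irregular points.

The second theorem is first explained in~\cite[\S5]{F} by a heuristic
reduction of a twisted cotangent bundle of the loop group, following Ben-Zvi
and Frenkel~\cite{BZF}. The rigorous argument~\cite[\S\S6--7]{F} presents two
subspaces of the tangent space as limits of kernels and images in
hypercohomology, compares them by Grothendieck duality, and then determines
the symplectic leaves of a local Poisson variety. Other hamiltonian
descriptions in arbitrary genus~\cite{Krichever,Hurtubise,Wong} use Tyurin
parameters or Hecke modifications on open sets of bundles. For genus zero
see~\cite{BHH}. Darboux coordinates for the local Poisson structure appear in
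recent work of Sun~\cite[\S4.2]{Sun}.

We prove the second theorem by exhibiting the hamiltonian vector field. Let
$\xi$ be the gradient of the hamiltonian, an element of the loop algebra.
Gauge invariance says precisely that regluing the bundle by $1+\epsilon\xi$
preserves the conditions imposed at the poles. The residue formula for the
symplectic form shows at once that this regluing is the hamiltonian vector
field, and every assertion of the theorem can be read off from it. This is
the vector field suggested by Fedorov's heuristic. Our point is that it can
be verified directly, without the double quotient, the limits in
hypercohomology, or the symplectic leaves.

For the first theorem we use, as does~\cite{F}, the classical device of
differentiating the Stokes solutions (\cite{JMU}, see
also~\cite[\S7]{BoalchS}). We dispense with the normalizations of the
infinitesimal gauge transformation made in~\cite[\S3]{F}, and obtain both
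implications by comparing growth on the two sides of one identity.

No result of~\cite{F} is used. The outside ingredients are the algebraicity
of the stack of bundles, formal gluing, Serre duality on a curve, and the
existence of Stokes solutions.

Section~\ref{s:main} contains the statements. Section~\ref{s:stokes} recalls
the analytic definition, and Theorem~\ref{t:alg} is proved in~\S\ref{s:alg}.
In~\S\ref{s:symp} we construct the symplectic structure, and
in~\S\ref{s:ham} we prove Theorem~\ref{t:ham}. The appendix supplies a
classical estimate, which~\cite{F} quotes from a proof in~\cite{BoalchG}.

\section{Main results}\label{s:main}

\subsection{Bundles with connections}
Let $X$ be a smooth complete connected curve over $\C$ and let
$D=\sum_{i=1}^l n_ix_i$, $n_i\ge1$. Put $X^*=X\setminus D$ and fix a
coordinate $z_i$ centred at $x_i$. The points with $n_i\ge2$ are called
\emph{irregular}, and there must be at least one. When a single point is
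under discussion we write $z,n$ for $z_i,n_i$.

Let $G$ be a connected semisimple group, realized as a group of matrices, and
let $B=TU$ be a Borel subgroup with maximal torus $T$ and unipotent radical
$U$. The Lie algebras of $G,B,T,U$ are $\fg,\fb,\fh,\fu$. We write $\fh^r$
for the regular part of $\fh$ and $\langle\cdot,\cdot\rangle$ for the Killing
form.

A \emph{frame} of a $G$-bundle $E$ is a local section. In a frame a
connection is $\nabla=d+A$. Its solutions satisfy $d\Phi+A\Phi=0$, it acts on
$\ad E$ by $\nabla y=dy+[A,y]$, and a change of frame replaces $A$ by
\[
 A^g=g^{-1}Ag+g^{-1}dg .
\]
(In~\cite{F} the group acts on the other side. An anti-automorphism of $G$
fixing $T$ pointwise converts one set of formulae into the other.)

All our connections have poles bounded by $D$ and are \emph{non-resonant}: at
each irregular point the \emph{leading coefficient}, that of $z^{-n}dz$, is
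regular semisimple. Nothing is assumed at the simple poles. A
\emph{compatible framing} at an irregular point is a point of $E_{x_i}$ with
respect to which the leading coefficient lies in $\fh^r$. Let $\fConn$ be the
moduli space of triples $(E,\nabla,s)$, where $s$ consists of a compatible
framing at each irregular point. Its tangent vectors are families over
$\dual=\Spec\C[\epsilon]/\epsilon^2$.

\subsection{Formal normal forms}
We call an $\fh$-valued form \emph{diagonal}. The following lemma is
standard. It holds, with the same proof, for coefficients in any
$\C$-algebra, hence in families.

\begin{lemma}\label{l:diag}
Let $n\ge2$ and let $A\in z^{-n}\fg[[z]]dz$ have leading coefficient
$h\in\fh^r$.

{\rm(a)} There is a formal series $g=1+O(z)$ such that $A^g$ is diagonal. If
the polar part of $A$ is $\fb$-valued, then $g$ can be taken $U$-valued
modulo $z^n$.

{\rm(b)} If $g=1+O(z)$ and both $A$ and $A^g$ are diagonal, then $g=e^\tau$
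with $\tau\in z\fh[[z]]$, and $A^g=A+d\tau$.
\end{lemma}

\begin{proof}
For $k\ge1$ the transformation $\exp(yz^k+O(z^{k+1}))$ adds $[h,y]$ to the
coefficient of $z^{k-n}dz$ and leaves the lower coefficients unchanged. Since
$\ad h$ is invertible on $\fh^\perp$ and on $\fu$, we can remove the
off-diagonal coefficients one at a time, which gives~(a). For~(b) write
$g=e^\tau e^\sigma$ with $\tau\in z\fh[[z]]$ and $\sigma\in z\fh^\perp[[z]]$.
A lowest non-zero term $yz^k$ of $\sigma$ would give $A^g$ the non-zero
off-diagonal coefficient $[h,y]$. Hence $\sigma=0$.
\end{proof}

Start with a frame extending a compatible framing, diagonalize $A$, and remove
the regular part by some $e^\tau$. We obtain a series $\hat F=1+O(z)$, unique
by~(b), such that
\begin{equation}\label{e:fnf}
 A^{\hat F}=dq,\qquad q=Q+\Lambda\log z,\qquad
 Q\in z^{-1}\fh[z^{-1}],\quad\Lambda\in\fh .
\end{equation}
The polynomial $Q$ is the \emph{irregular type}. The irregular types at all
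irregular points give a map $IT$ from $\fConn$ to an open subset of the
vector space
\[
 \mathcal Q=\bigoplus_{i:\,n_i\ge2}
 \bigl(z_i^{-1}\fh\oplus\dots\oplus z_i^{1-n_i}\fh\bigr).
\]

\subsection{The algebraic description}

\begin{definition}\label{d:alg}
A tangent vector to $\fConn$ is \emph{isostokes} if the corresponding bundle
with connection on $X^*\times\dual$ is algebraically isomorphic to a constant
family.
\end{definition}

The analytic notion of an infinitesimally isostokes family is recalled in
Definition~\ref{d:an} below.

\begin{theorem}[{\cite[Theorem 1]{F}}]\label{t:alg}
Let an algebraic family of compatibly framed non-resonant connections be
parameterized by a smooth variety $\Delta$, and let $v\in T_{t_0}\Delta$. The
family is infinitesimally isostokes in the direction $v$ if and only if the
image of $v$ in the tangent space to $\fConn$ is isostokes.
\end{theorem}

\subsection{The hamiltonian description}

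\subsubsection{Unipotent structures}
A \emph{unipotent structure} $\eta$ on $E$ is a reduction of $E|_D$ to $U$,
where $D$ is regarded as a subscheme. A frame on the formal disc at $x_i$ is
\emph{adapted} if its restriction to $n_ix_i$ lies in $\eta$. Adapted frames
form a torsor over $G^U_{n_i}$, where $G_n^U\subset G[[z]]$ is the group of
loops that are $U$-valued modulo $z^n$. Let $\Conn_U$ be the moduli space of
triples $(E,\nabla,\eta)$ such that all polar parts of $\nabla$ are
$\fb$-valued in adapted frames.

\begin{proposition}\label{p:symp}
$\Conn_U$ is a smooth algebraic space, and formula~\eqref{e:form} below
defines a symplectic form $\varpi$ on it.
\end{proposition}

The map $(u,h)\mapsto uhu^{-1}$ is an isomorphism from $U\times\fh^r$ onto
the regular semisimple part of $\fb$. So at each irregular point exactly one
compatible framing lies in $\eta$, and we get a map $\nu:\Conn_U\to\fConn$. A
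tangent vector to $\Conn_U$ is \emph{isostokes} if its image under $\nu_*$
is.

\subsubsection{The local Poisson variety}\label{ss:local}
For $n\ge2$ let $\conn_n^B$ be the space of non-resonant forms
$A\in z^{-n}\fg[[z]]dz$ with $\fb$-valued polar part. By the isomorphism just
mentioned and Lemma~\ref{l:diag}, every $G_n^U$-orbit in it contains a
diagonal form. Moreover, the only elements of $G_n^U$ taking a diagonal form
to a diagonal form are the $e^\tau$ with $\tau\in z^n\fh[[z]]$, and they add
$d\tau$. Thus \emph{the action is free}, also over $\dual$, and
\begin{equation}\label{e:quot}
 \conn_n^B/G_n^U=
 \bigl(z^{-n}\fh^r+z^{1-n}\fh[[z]]\bigr)dz\bigm/z^{n-1}\fh[[z]]dz .
\end{equation}
The coordinates on this smooth variety depend on finitely many coefficients
of $A$. Writing $\nabla$ in adapted frames gives a map
\[
 IT_U:\Conn_U\to P=\prod_{i:\,n_i\ge2}\conn^B_{n_i}/G^U_{n_i}.
\]

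To describe the Poisson structure of $P$, put
\begin{align*}
 L&=\bigoplus_{i=1}^l\fg((z_i)),&
 L_+&=\bigoplus_{i=1}^l\bigl(\fu[[z_i]]+z_i^{n_i}\fg[[z_i]]\bigr),\\
 \Omega&=\bigoplus_{i=1}^l\fg((z_i))dz_i,&
 \Omega_+&=\bigoplus_{i=1}^l\bigl(z_i^{-n_i}\fb[[z_i]]+\fg[[z_i]]\bigr)dz_i .
\end{align*}
So $L_+$ is the Lie algebra of $\prod_iG^U_{n_i}$, and in adapted frames
$\nabla=d+A$ with $A\in\Omega_+$. In particular $\nabla L_+\subset\Omega_+$.
The pairing $(\xi,b)=\sum_i\Res\langle\xi_i,b_i\rangle$ of $L$ with $\Omega$
satisfies
\begin{equation}\label{e:pair}
 \Omega_+=L_+^\perp,\qquad(\xi,\nabla\xi')=-(\xi',\nabla\xi),
\end{equation}
because $\fb=\fu^\perp$ and exact forms have no residue.

Let $f$ be a regular or holomorphic function on an open subset of $P$, viewed
as a gauge invariant function of $A\in\Omega_+$. A \emph{gradient} of $f$ at
$A$ is an element $\xi\in L$ such that
\[
 df_A(b)=(\xi,b)\qquad\text{for all }b\in\Omega_+ .
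\]
Gradients exist because $f$ involves finitely many coefficients. They are the
differentials of the extensions of $f$ to $\Omega$. The Poisson structure of
$P$ is defined by hamiltonian reduction at zero of the affine Kac--Moody
bracket on connections. This means that
\begin{equation}\label{e:bracket}
 \{f,f'\}(A)=(\xi',\nabla\xi),
\end{equation}
where $\xi,\xi'$ are gradients of $f,f'$ at $A$. On $\Conn_U$ our sign
conventions are $\varpi(v_H,\cdot)=dH$ and $\{H,H'\}=dH'(v_H)$.

\begin{theorem}[{\cite[Theorem 2]{F}}]\label{t:ham}
{\rm(a)} The map $IT_U$ is Poisson. For every hamiltonian $H=f\circ IT_U$ the
vector field $v_H$ is isostokes.

{\rm(b)} For every $\xi\in\mathcal Q$ there is a hamiltonian $H_\xi$
factoring through $IT_U$ such that $(IT\circ\nu)_*v_{H_\xi}=\xi$ at every
point of $\Conn_U$.
\end{theorem}

Part (b) is stated in~\cite{F} for one point at a time. The hamiltonians
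$H_\xi$ constructed below also commute with one another.

\section{Infinitesimal isostokes deformations}\label{s:stokes}

Fix a family as in Theorem~\ref{t:alg}. A dot denotes the derivative along
$v$ at $t_0$, and undotted quantities are taken at $t_0$ unless $t$ is shown.
Around each irregular point choose concentric discs
$\mathcal U_i\Subset\mathcal V_i$, with the $\mathcal V_i$ disjoint and
containing no other point of $D$. Put
$X^\circ=X^*\setminus\bigcup\mathcal U_i$.

\subsection{Stokes solutions}\label{ss:stokes}
Consider one irregular point, and a holomorphic frame of the family on
$\mathcal V_i$ extending the framing. Let $h$ be the leading coefficient. A
direction is \emph{anti-Stokes} if $\alpha(h)z^{1-n}$ is real on it for some
root $\alpha$. Let $r_1<\dots<r_{m+1}=r_1+2\pi$ be consecutive anti-Stokes
directions. The \emph{Stokes sectors}
\[
 S_j:\quad r_j-\frac\pi{2n-2}<\arg z<r_{j+1}+\frac\pi{2n-2},
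 \qquad j=1,\dots,m,
\]
are taken on the universal cover of the punctured disc, where $q$ is
single-valued. Their openings exceed $\pi/(n-1)$.
By~\cite[Theorem~1]{BoalchG}, on $S_j$ there is a unique $G$-valued solution
\[
 \Phi_j=F_je^{-q}
\]
such that $F_j$ has the asymptotic expansion $\hat F$ of~\eqref{e:fnf} on
closed subsectors. This is the \emph{Stokes solution}. For $t$ near $t_0$ one
defines $\Phi_j(z,t)$ and $F_j(z,t)$ in the same way, using the two
consecutive anti-Stokes directions of $\nabla(t)$ that enclose a fixed
$\theta\in(r_j,r_{j+1})$. The germs at $t_0$ do not depend on $\theta$.

The following fact is classical; see the appendix for a proof.

\begin{lemma}\label{l:param}
$F_j(z,t)$ is holomorphic in $(z,t)$, and $\dot F_j\to0$ as $z\to0$ in any
closed subsector of $S_j$.
\end{lemma}

\subsection{Infinitesimally isostokes families}\label{ss:lifts}
A \emph{lift} of $v$ over $Y\subset X$ is an identification of the bundle on
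$Y\times\dual$ determined by $v$ with the constant one, equal to the identity
modulo $\epsilon$. In a frame of the family a lift is a $\fg$-valued function
$R$: the frame becomes constant after the change $1-\epsilon R$. A change of
frame $g(t)$ replaces $R$ by $g^{-1}Rg+g^{-1}\dot g$. Thus lifts are the
sections of an algebraic affine bundle on $X$. A lift makes the connection
constant precisely when
\begin{equation}\label{e:flat}
 \nabla R=\dot A .
\end{equation}
Neither this condition nor the $\fg$-valued functions
\begin{equation}\label{e:c}
 c_j=\Phi_j^{-1}(\dot\Phi_j+R\Phi_j)
\end{equation}
depend on the frame.

\begin{definition}\label{d:an}
The family is \emph{infinitesimally isostokes in the direction $v$} if there
is a holomorphic lift $R$ over $X^\circ$ satisfying~\eqref{e:flat} with the
following property: for each irregular point $x_i$ there is $c\in\fh$ such
that $c_j=c$ on $\partial\mathcal U_i\cap S_j$ for all $j$.
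\end{definition}

Written in a single frame over $X^\circ$, this is Definition~2 of~\cite{F}.
The simple poles are discussed in the remark at the end of~\S\ref{s:alg}.

\section{Proof of Theorem~\ref{t:alg}}\label{s:alg}

\begin{lemma}\label{l:key}
Let $R$ be a holomorphic solution of~\eqref{e:flat} on
$\mathcal V_i\setminus x_i$, in the frame of~\S\ref{ss:stokes}. Then the
$c_j$ are constant, and $R$ is meromorphic at $x_i$ if and only if
$c_1=\dots=c_m\in\fh$.
\end{lemma}

\begin{proof}
We have $(d+A)\dot\Phi_j=-\dot A\Phi_j$ and
$(d+A)(R\Phi_j)=(\nabla R)\Phi_j$. So $\dot\Phi_j+R\Phi_j$ satisfies the same
linear equation as $\Phi_j$, and $c_j$ is constant. Substituting
$\Phi_j=F_je^{-q}$ into~\eqref{e:c} gives
\begin{equation}\label{e:key}
 e^{-q}c_je^{q}=F_j^{-1}RF_j+F_j^{-1}\dot F_j-\dot q .
\end{equation}
Call a function on $S_j$ \emph{moderate} if on each closed subsector it is
bounded near $0$ by a power of $|z|^{-1}$. Since $F_j\to1$, $\dot F_j\to0$,
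and $\dot q$ is moderate, $R$ is moderate on $S_j$ if and only if
$e^{-q}c_je^q$ is.

For a root $\alpha$, the $\alpha$-component of $e^{-q}c_je^q$ is
$e^{-\alpha(q)}(c_j)_\alpha$. The leading term of $\alpha(q)$ is a non-zero
multiple of $z^{1-n}$, and the opening of $S_j$ exceeds $\pi/(n-1)$.
Therefore $e^{-\alpha(q)}$ grows exponentially along some ray of $S_j$. Hence
$R$ is moderate on $S_j$ if and only if $c_j\in\fh$. Finitely many closed
subsectors of the $S_j$ cover all directions, so $R$ is meromorphic if and
only if all $c_j$ lie in $\fh$.

In that case the left side of~\eqref{e:key} is $c_j$. Along a ray in
$S_j\cap S_{j+1}$ we have $F_j-F_{j+1}=O(z^N)$ for every $N$, while $R$ has
at most a pole. Subtracting the identities~\eqref{e:key} for $j$ and $j+1$
and letting $z\to0$, we get $c_j=c_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:alg}]
Equation~\eqref{e:flat} is a linear differential equation without
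singularities on $X^*$. A solution on $X^\circ$ therefore continues into the
punctured discs. The continuation is single-valued, since it is so on the
annuli $\mathcal V_i\setminus\mathcal U_i$. Thus both definitions ask for a
holomorphic solution $R$ of~\eqref{e:flat} on $X^*$ with an additional
property.

Definition~\ref{d:alg} requires $R$ to be algebraic. As $X$ is complete, this
means meromorphic at every point of $D$. By Lemma~\ref{l:key},
Definition~\ref{d:an} requires $R$ to be meromorphic at every irregular
point. At a simple pole $R$ is always meromorphic: there~\eqref{e:flat} gives
$|\partial R/\partial r|\le C(|R|+1)/r$ with $r=|z|$, whence $R=O(r^{-C})$ by
Gronwall's inequality. So the two requirements coincide.
\end{proof}

\begin{remark}
In~\cite{F} the set $X^\circ$ is introduced as
$X\setminus\bigcup\mathcal U_i$, but in the proof it is treated as a subset
of $X^*$. We have followed the proof. If $R$ is required to be regular at the
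simple poles in both definitions, our argument applies unchanged.

One cannot require this in Definition~\ref{d:an} alone. On $\mathbb P^1$ take
$D=(0)+2(\infty)$ and $A=h\,dz+\Lambda\,dz/z$, where $h\in\fh^r$,
$\Lambda\in\fh$, and $\alpha(\Lambda)=1$ for a root $\alpha$ with root vector
$e_\alpha$. Reglue the bundle at $0$ by $e^{t\xi}$, where
$\xi=z^{-1}e^{-\alpha(h)z}e_\alpha$ is flat. This family is constant on
$X^*$. Definition~\ref{d:an} forces $R=c\in\fh$ in the constant frame, and in
the frame at $0$ this lift is $c+\xi$, which has a pole.
\end{remark}

\section{The symplectic structure on $\Conn_U$ via residues}\label{s:symp}

This section sets up the form $\varpi$ and proves Proposition~\ref{p:symp}.
The methods are standard. For the cocycles compare~\cite{BR}, and for the
relation to the Liouville form of the loop group compare~\cite{BZF,BIKMS}.

\subsection{Tangent vectors and the form}\label{ss:tangent}
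Fix $p=(E,\nabla,\eta)$ and adapted frames, in which $\nabla=d+A$. Expansion
at the points of $D$ embeds the spaces of algebraic sections
\[
 L_-=\Gamma(X^*,\ad E),\qquad\Omega_-=\Gamma(X^*,\ad E\otimes\Omega^1_X)
\]
into $L$ and $\Omega$. By the residue theorem, $(L_-,\Omega_-)=0$.

Consider a deformation of $p$ over a local Artinian $\C$-algebra with maximal
ideal $\mathfrak m$. Since $X^*$ and the formal discs are affine and $G,U$
are smooth, the deformed bundle can be identified with the constant one over
$X^*$, and the adapted frames extend. Conversely, bundles on $X^*$ and on the
formal discs can be glued along any isomorphism over the punctured
discs~\cite{BL}. So deformations are given by data
\begin{equation}\label{e:data}
 g\in\exp(L\otimes\mathfrak m),\qquad
 A_\pm\in A+\Omega_\pm\otimes\mathfrak m,\qquad A_+=A_-^g .
\end{equation}
Here $g$ is the gluing, $A_-$ is the connection on $X^*$, and $A_+$ is the
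connection on the discs. Over $\dual$ write $g=1+\epsilon\xi$,
$A_-=A+\epsilon a$, $A_+=A+\epsilon b$. Then $T_p\Conn_U$ is the space of
triples
\begin{equation}\label{e:triple}
 (\xi,a,b)\in L\oplus\Omega_-\oplus\Omega_+,\qquad b=a+\nabla\xi,
\end{equation}
modulo the triples $(-R,\nabla R,0)$ with $R\in L_-$ and
$(\kappa,0,\nabla\kappa)$ with $\kappa\in L_+$. These come from changing the
identification over $X^*$ and the adapted frames. By Definition~\ref{d:alg},
\emph{a triple with $a=0$ is isostokes}.

For $v=(\xi,a,b)$ and $v'=(\xi',a',b')$ put
\begin{equation}\label{e:form}
 \varpi(v,v')=(\xi,b')-(\xi',a).
\end{equation}
This is alternating, since $\varpi(v,v)=(\xi,\nabla\xi)=0$ by~\eqref{e:pair}.
It vanishes when $v=(\kappa,0,\nabla\kappa)$ and when $v'=(-R,\nabla R,0)$,
since $(L_\pm,\Omega_\pm)=0$. The formula makes sense in families, so it
defines a $2$-form on $\Conn_U$. It is the duality pairing used
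in~\cite[\S6]{F}: the triples are the \v Cech cocycles of the deformation
complex for the cover by $X^*$ and the discs, and~\eqref{e:form} is the
residue of their cup product.

\subsection{Proof of Proposition~\ref{p:symp}}

\subsubsection{Algebraicity}
The stack of $G$-bundles on $X$ is algebraic and locally of finite
type~\cite[Corollary~3.6.6]{Sorger}. For a given family of bundles,
reductions over the finite scheme $D$ are represented by a scheme of finite
type over the base. So are connections with poles bounded by $D$, being
splittings of an extension of vector bundles. The condition on polar parts is
closed and non-resonance is open. Finally, an automorphism of $p$ is trivial
on the disc at an irregular point, by the freeness in~\S\ref{ss:local}, and
hence everywhere. Thus $\Conn_U$ is an algebraic space locally of finite
type.

\subsubsection{Smoothness and non-degeneracy}
The connection induces maps
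\[
 \nabla_0:L_-\cap L_+\to\Omega_-\cap\Omega_+,\qquad
 \nabla_1:L/(L_-+L_+)\to\Omega/(\Omega_-+\Omega_+).
\]
Their sources are $H^0$ and $H^1$ of the vector bundle $\mathcal A$ of
sections of $\ad E$ with expansions in $L_+$. Since $\Omega_+=L_+^\perp$,
their targets are $H^0$ and $H^1$ of $\mathcal A^*\otimes\Omega^1_X$. By
Serre duality, the sum of residues pairs the source of each map perfectly
with the target of the other. By~\eqref{e:pair}, $-\nabla_1$ is the transpose
of $\nabla_0$.

Freeness over $\dual$ shows that $\nabla_0$ is injective. Hence $\nabla_1$ is
surjective, that is, $\Omega=\Omega_++\Omega_-+\nabla L$. Given an extension
of Artinian algebras with one-dimensional kernel, lift the $g$ and $A_\pm$
of~\eqref{e:data} arbitrarily. The error $A_+-A_-^g$ is an element of
$\Omega$. Changing the lifts adds to it any element $b-a-\nabla\xi$ with
$(\xi,a,b)\in L\oplus\Omega_-\oplus\Omega_+$, so it can be removed. Thus
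$\Conn_U$ is smooth.

The maps $a\mapsto(0,a,a)$ and $(\xi,a,b)\mapsto\xi$ give an exact sequence
\[
 0\to\Coker\nabla_0\to T_p\Conn_U\to\Ker\nabla_1\to0 .
\]
Since $\varpi\bigl((\xi,a,b),(0,a',a')\bigr)=(\xi,a')$, the subspace is
isotropic and is paired perfectly with the quotient. So $\varpi$ is
non-degenerate.

\subsubsection{Closedness}
Choose the data~\eqref{e:data} compatibly on all infinitesimal neighbourhoods
of $p$. Let $\delta$ be the exterior differential in the parameters, and let
$\gamma=g^{-1}\delta g$. A vector field $v$ has the triple $\xi=\gamma(v)$,
$b=\delta A_+(v)$, $a=b-d\xi-[A_+,\xi]$. Using the Maurer--Cartan equation
$\delta\gamma(v,v')=-[\xi,\xi']$ we get
\begin{align*}
 \varpi(v,v')&=(\xi,b')-(\xi',b)+([\xi,\xi'],A_+)+(\xi',d\xi)\\
 &=-\delta\lambda(v,v')+(\xi',d\xi),\qquad\text{where }\lambda=(\gamma,A_+).
\end{align*}
By the same equation, the differential of the last term, evaluated on
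$v,v',v''$, is up to sign the cyclic sum of $([\xi,\xi'],d\xi'')$. This is
the sum of the residues of $d\langle[\xi,\xi'],\xi''\rangle$, which is
zero.\qed

\section{Proof of Theorem~\ref{t:ham} and explicit hamiltonians}\label{s:ham}

\subsection{Proof of part (a)}
Let $H=f\circ IT_U$. Fix $p$ and adapted frames, and let $\xi$ be a gradient
of $f$ at $A$. By gauge invariance and~\eqref{e:pair},
\[
 0=df_A(\nabla\kappa)=(\xi,\nabla\kappa)=-(\kappa,\nabla\xi)
 \qquad\text{for all }\kappa\in L_+ .
\]
So $\nabla\xi\in L_+^\perp=\Omega_+$, and $(\xi,0,\nabla\xi)$ is a tangent
vector~\eqref{e:triple}. For any $v'=(\xi',a',b')$, formula~\eqref{e:form}
gives
\[
 \varpi\bigl((\xi,0,\nabla\xi),v'\bigr)=(\xi,b')=df_A(b')=dH(v').
\]
Therefore
\begin{equation}\label{e:field}
 v_H(p)=(\xi,0,\nabla\xi).
\end{equation}
The middle entry is zero, so $v_H$ is isostokes. If $H'=f'\circ IT_U$ and
$\xi'$ is a gradient of $f'$ at $A$, then by~\eqref{e:field}
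and~\eqref{e:bracket}
\[
 \{H,H'\}(p)=df'_A(\nabla\xi)=(\xi',\nabla\xi)=\{f,f'\}(A).
\]
Thus $IT_U$ is Poisson.\qed

\subsection{Proof of part (b)}
Regard $\xi\in\mathcal Q$ as an element of $L$ that vanishes at the simple
poles. Define a function on $P$ by
\[
 f_\xi(A)=(\xi,A)\qquad\text{for diagonal }A,
\]
and put $H_\xi=f_\xi\circ IT_U$. This is well defined by~\eqref{e:quot},
because $\xi_i$ has a pole of order at most $n_i-1$.

Given $p$, choose adapted frames in which $A$ is diagonal at the irregular
points. Then $\nabla\xi=d\xi\in\Omega_+$. We claim that $\xi$ is a gradient
of $f_\xi$ at $A$. Indeed, for $b\in\Omega_+$, diagonalizing $A+\epsilon b$
gives $\kappa\in L_+$ such that $b+\nabla\kappa$ is diagonal at the irregular
points. Hence, by~\eqref{e:pair},
\[
 (df_\xi)_A(b)=(\xi,b+\nabla\kappa)=(\xi,b)-(\kappa,d\xi)=(\xi,b).
\]
Now~\eqref{e:field} gives $v_{H_\xi}(p)=(\xi,0,d\xi)$. This vector replaces
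each diagonal form $A_i$ by the diagonal form $A_i+\epsilon\,d\xi_i$, so it
replaces the irregular type $Q_i$ by $Q_i+\epsilon\xi_i$.\qed

\begin{remark}
For $\xi,\xi'\in\mathcal Q$ we have $\{H_\xi,H_{\xi'}\}=(\xi',d\xi)=0$, since
$\langle\xi'_i,d\xi_i\rangle$ contains only terms $z_i^kdz_i$ with $k\le-3$.
Commuting hamiltonians are asked for in a remark in~\cite[\S7]{F}. The
functions themselves are not new. They are the linear combinations of the
coordinates $\beta$ of~\cite[\S7]{F}, and their role as momenta conjugate to
the irregular type appears in~\cite[\S4.2]{Sun}; compare also~\cite{BHH}.
\end{remark}

\appendix
\section{Proof of Lemma~\ref{l:param}}

The statement of~\cite[Lemma~7]{BoalchG} records holomorphic dependence on
$t$ but not the estimate. We prove both by the usual method of integral
equations (see~\cite{Wasow}).

Finitely many of the steps leading to~\eqref{e:fnf} give a change of frame
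$1+O(z)$, holomorphic in $(z,t)$, after which $A=dq+O(z^n)dz$. Such a change
does not affect the assertion. Fix $\theta\in(r_j,r_{j+1})$ and use the
coordinate $w=(e^{-i\theta}z)^{1-n}$ on the sector
$|\arg z-\theta|<\pi/(2n-2)$. On a half-plane $\Pi=\{\re w>M\}$ with $M$
large, and for $t$ in a small polydisc around $t_0$, we have $A=dq+\beta\,dw$
with $|\beta|\le|w|^{-2}$. Since $\theta$ is not anti-Stokes, for each root
$\alpha$ the derivative $d\alpha(q)/dw$ is uniformly close to a non-real
constant. So $\re\alpha(q)$ is monotone along the vertical lines of $\Pi$,
with slope bounded away from zero.

Put $\psi(x)=x/(e^x-1)$. Since $d+\ad dq$ is a derivation, for small
$\fg$-valued $y$ the function $e^ye^{-q}$ is a solution if and only if
\[
 dy+[dq,y]=-\psi(\ad y)\beta\,dw .
\]
This equation follows from the integral equations
\[
 y_\alpha(w)=-\int_{w\pm i\infty}^{w}
 e^{\alpha(q(u))-\alpha(q(w))}\bigl(\psi(\ad y)\beta\bigr)_\alpha(u)\,du .
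\]
Here $\alpha$ is a root or $0$, the latter standing for the $\fh$-component.
The path is vertical, and its direction is chosen so that the exponential has
modulus at most $1$. The integral of $|u|^{-2}$ over the vertical line
through $w$ is $\pi/\re w$. So for large $M$ the right side is a contraction
of a small ball in the space of bounded holomorphic functions of $(w,t)$. Its
fixed point satisfies $y=O(1/\re w)$ uniformly in $t$.

Now fix $t$. Both $F_j$ and $e^y$ tend to $1$ as $\re w\to\infty$. So for
large $\re w$ the function $\sigma=\log(F_j^{-1}e^y)$ is a bounded solution
of $d\sigma+[dq,\sigma]=0$. Its root components are multiples of
$e^{-\alpha(q)}$, which is unbounded on vertical lines, so they vanish. Its
$\fh$-component is constant and tends to zero. Hence $F_j=e^y$.

It follows that $F_j$ is holomorphic in $(z,t)$ over $\Pi$, and then on the
whole sector by the differential equation. Cauchy's inequality in $t$ gives
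$\dot F_j=O(1/\re w)$. Thus $\dot F_j\to0$ on closed subsectors of
$|\arg z-\theta|<\pi/(2n-2)$. As $\theta$ varies, finitely many of these
cover any given closed subsector of $S_j$.\qed

\end{document}
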